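\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\RP}{\mathbf{R}\mathrm{P}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}
\DeclareMathOperator{\tr}{tr}

\title{The discrete faithful characters of a knot can lie on four components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the four discrete faithful $\SL$ characters of a hyperbolic knot in $S^3$ can lie on four different components of the character variety, even when the knot has no symmetries. This answers a question of Boyle and Rouse and disproves a conjecture of Chinburg, Reid, and Stover. We also determine which cyclic symmetries acting freely on a knot force it to have two canonical components.
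\end{abstract}
\maketitle

\section{Introduction}
The $\SL$ character variety $X(K)$ of a hyperbolic knot $K \subseteq S^3$ \cite{CS83} contains exactly four characters of discrete faithful representations. The holonomy of the oriented complement has two lifts to $\SL$, whose characters $\chi_+$ and $\chi_-$ take the values $+2$ and $-2$ on a meridian. Reversing the orientation gives the complex conjugates $\overline{\chi}_+$ and $\overline{\chi}_-$. Each of the four lies on a unique irreducible component, which is a curve. The components $X_+$ and $X_-$ through $\chi_+$ and $\chi_-$ are the \emph{canonical components}, and we say that $K$ has \emph{two canonical components} if $X_+ \neq X_-$.

For $2$-bridge knots all four characters lie on one component \cite[Theorem 1.6]{LZ17}. Menal-Ferrer and Porti \cite{MFP12} asked whether $X_+ = X_-$ for every hyperbolic knot. Boyle and Rouse \cite[Theorem 1.1]{BR24} showed that this fails whenever $K$ is freely $2$-periodic, and asked whether it fails for any other knot. Less is known about complex conjugation. Some $1$-cusped manifolds have canonical components that are not invariant under conjugation \cite{LR11}. However, L\^e and Zhang \cite[Remark 1.3]{LZ17} observed that no knot in $S^3$ was known whose two discrete faithful $\PSL$ characters lie on different components. To our knowledge, no knot has been shown to have discrete faithful characters on more than two components. We find all the possible numbers.

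\begin{thm} \label{thm:main}
For a hyperbolic knot $K \subseteq S^3$, the number of irreducible components of $X(K)$ that contain a discrete faithful character is $1$, $2$, or $4$, and each of these numbers occurs for infinitely many knots. The number $4$ occurs for infinitely many knots with trivial symmetry group.
\end{thm}

In particular, a knot can have two canonical components without being freely $2$-periodic, which answers Question (1) of \cite{BR24}. An explicit family with four components is given in Example \ref{ex:pretzel}. The simplest member is the lift of one component of the pretzel link $P(3,-3,3,-3,1,1)$ to the $6$-fold cyclic cover of $S^3$ branched over the other.

Chinburg, Reid, and Stover \cite[Conjecture 1.9]{CRS22} conjectured that the canonical component of every hyperbolic knot contains a real curve of $\mathrm{SU}(2)$ characters. A real-valued character on an irreducible curve also lies on the conjugate curve, and distinct irreducible curves have finite intersection. So the knots with four components give the following.

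\begin{cor}
There are infinitely many hyperbolic knots in $S^3$ for which every component containing a discrete faithful character has only finitely many real-valued characters. In particular, the conjecture of Chinburg, Reid, and Stover is false.
\end{cor}

Along the way we replace the free involution of \cite{BR24} by an arbitrary cyclic symmetry. Let $G$ be a finite cyclic subgroup of $\mathrm{U}(1) \times \mathrm{U}(1)$, acting on $S^3 \subseteq \C^2$. Call a knot \emph{$G$-symmetric} if $G$ preserves it and acts freely on it. Let $n_i$ be the order of the subgroup that fixes the circle $A_i = \{z_i = 0\}$ pointwise. Then $n_1$ and $n_2$ are coprime, and $S^3/G$ is a lens space whose fundamental group has order $m = |G|/(n_1n_2)$.

\begin{thm} \label{thm:symmetry}
Every hyperbolic $G$-symmetric knot has two canonical components if and only if $m$ is even and neither $n_1$ nor $n_2$ is equal to $2$.
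\end{thm}

\begin{rem}
The theorem of Boyle and Rouse is the case $m = 2$, $n_1 = n_2 = 1$. The smallest new case is the symmetry $(z_1,z_2) \mapsto (e^{\pi i/4}z_1,-z_2)$ of order $8$, no power of which is a free involution. In contrast, $(z_1,z_2) \mapsto (iz_1,-z_2)$ does not force two canonical components.
\end{rem}

\begin{rem}
As in \cite{BR24}, we compare a knot with its quotient. The idea of extending representations on a canonical component to the quotient orbifold appears in \cite{HLM00, PP18}; see also \cite{BLZ02}. The main new ingredient is the trace identity in Lemma \ref{lem:traces}(2), which is special to rotations of order $6$. It produces a cube root of unity that is constant along $X_+$ and is changed by complex conjugation. We remove the symmetries of our examples by mutation, using \cite{Rub87, CL96, Til04}.
\end{rem}

\subsection{Questions} Our results leave the following open.
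\begin{enumerate}
\item Our knots with exactly two components have $\overline{X}_+ = X_+ \neq X_-$. Do the other two patterns, $X_+ = X_- \neq \overline{X}_+$ and $\overline{X}_+ = X_- \neq X_+$, also occur?
\item Does some hyperbolic knot with no symmetries and no essential Conway sphere have two canonical components?
\end{enumerate}

\section{Symmetries that force two canonical components} \label{sec:symmetry}
\begin{notn}
Throughout, $\Gamma$ is the group of a hyperbolic knot $K$, $\mu \in \Gamma$ is a meridian, and $\epsilon \colon \Gamma \to \{\pm 1\}$ is the nontrivial homomorphism. We write $\rho_+$ and $\rho_- = \epsilon\rho_+$ for the lifts of the holonomy. In this section $G$ is a finite group of orientation-preserving diffeomorphisms of $S^3$ that preserves $K$ and acts freely on it. Thus $G$ is cyclic and preserves the orientation of $K$. The quotient $(S^3 \setminus K)/G$ is a hyperbolic orbifold. We write $\Lambda \supseteq \Gamma$ for its fundamental group and $h \colon \Lambda \to \PSL$ for its holonomy.
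\end{notn}

By Thurston's theorem, $X(K)$ is a smooth curve near each discrete faithful character, and the trace of $\mu$ is a local coordinate there \cite[Appendix B]{BP01}. Multiplication by $\epsilon$ and complex conjugation generate a group of order $4$ that permutes the components of $X(K)$ and is transitive on the four characters. So these characters lie on $1$, $2$, or $4$ components. The number is $4$ exactly when $X_+$ contains none of $\chi_-$, $\overline{\chi}_+$, $\overline{\chi}_-$.

Let $R$ be the space of irreducible representations of $\Gamma$ with character in $X_+$. It is a principal $\PSL$-bundle over the complement of a finite set in the irreducible curve $X_+$. Hence $R$ is path connected, and it stays so when we remove the representations with finitely many given characters.

\begin{lem} \label{lem:extend}
For each $\rho \in R$ there is a unique map $\widehat{\rho} \colon \Lambda \to \PSL$ such that
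\[
\widehat{\rho}(\lambda)\rho(\gamma)\widehat{\rho}(\lambda)^{-1} = \rho(\lambda\gamma\lambda^{-1}) \qquad \text{for all } \lambda \in \Lambda,\ \gamma \in \Gamma.
\]
It is a homomorphism, it agrees with $\pm\rho$ on $\Gamma$, and it depends continuously on $\rho$. Moreover:
\begin{enumerate}
\item if $\rho \in R$ is a lift of $h|_\Gamma$ or $\overline{h}|_\Gamma$, then $\widehat{\rho}$ is $h$ or $\overline{h}$ respectively;
\item for each $\lambda \in \Lambda$, the function $\tr^2\widehat{\rho}(\lambda)$ of the character of $\rho$ is either constant or finite-to-one.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by $\lambda$ sends $\mu$ to a $\Gamma$-conjugate of $\mu$, so it induces an automorphism of $X(K)$ that preserves the trace of $\mu$. The representations $h(\lambda)\rho_+(\gamma)h(\lambda)^{-1}$ and $\rho_+(\lambda\gamma\lambda^{-1})$ lift the same $\PSL$ representation and give $\mu$ the same nonzero trace, so they are equal. Thus the automorphism fixes $\chi_+$. As it preserves a local coordinate at $\chi_+$, it is the identity near $\chi_+$, and hence on all of $X_+$.

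Irreducible representations with equal characters are conjugate by a unique element of $\PSL$. This gives $\widehat{\rho}(\lambda)$. Uniqueness shows that $\widehat{\rho}$ is a homomorphism extending $\pm\rho$. It is continuous in $\rho$ because $\widehat{\rho}(\lambda)$ spans the one-dimensional solution space of a linear system that varies continuously. The argument just given for $\rho_+$ applies to all four discrete faithful representations and proves (1).

For (2), put $N = |G|$, so that $\lambda^N \in \Gamma$. The regular function $\tr^2\rho(\lambda^N)$ on $X_+$ is a nonconstant polynomial in $\tr^2\widehat{\rho}(\lambda)$. If it is finite-to-one, then so is $\tr^2\widehat{\rho}(\lambda)$. Otherwise it is constant. Then $\tr^2\widehat{\rho}(\lambda)$ takes finitely many values on the connected space $R$, so it is constant too.
\end{proof}

\begin{prop} \label{prop:two}
Suppose that the elements of $G$ with fixed points generate a subgroup $G_0$ of even index, and that no point of $S^3$ has a stabilizer of order exactly $2$. Then $X_+ \neq X_-$.
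\end{prop}
\begin{proof}
Suppose that $X_+ = X_-$, and choose a path $\rho_s$ in $R$ from $\rho_+$ to $\rho_-$. By Lemma \ref{lem:extend}, $s \mapsto \widehat{\rho}_s(\lambda)$ is a loop in $\PSL$ for every $\lambda \in \Lambda$. Put $\eta(\lambda) = 1$ if it lifts to a loop in $\SL$, and $\eta(\lambda) = -1$ otherwise. Then $\eta \colon \Lambda \to \{\pm 1\}$ is a homomorphism with $\eta(\mu) = -1$.

If $\lambda$ has finite order at least $3$, then the trace along the lifted path takes finitely many values. It is therefore constant, and it is nonzero, so $\eta(\lambda) = 1$. Every nontrivial point stabilizer in $\Lambda$ is generated by such an element. Hence $\eta$ factors through the fundamental group of the underlying manifold of $(S^3 \setminus K)/G$. This manifold is the complement of a knot $J$ in the closed manifold $S^3/G$, and $\mu$ is a meridian of $J$.

Now $\pi_1(S^3/G) = G/G_0$ is cyclic of even order, and $J$ generates it because $K$ is connected. So some class in $\mathrm{H}^1(S^3/G;\Z/2\Z)$ is nonzero on $J$. A closed surface dual to this class meets $J$ an odd number of times, which shows that $\mu$ is trivial in the mod $2$ homology of the complement of $J$. This contradicts $\eta(\mu) = -1$.
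\end{proof}

\section{Knots with four components} \label{sec:four}
\begin{notn} \label{notn:tangle}
Let $T$ be the tangle formed by a vertical column of three half twists. Orient both strands downwards, and let $p$ and $q$ be the Wirtinger generators at the top left and top right. Choose the handedness so that each crossing changes a pair of generators $(a,b)$ to $(aba^{-1},a)$. The group of $T$ is free on $p$ and $q$. The strand that starts at the top left ends at the bottom right, with generator
\[
\widehat{p} = (pq)p(pq)^{-1}.
\]
We place $T$ in $D^2 \times [0,1]$, with its two left ends in $D^2 \times \{0\}$ and its two right ends in $D^2 \times \{1\}$. The boundary of each of these discs represents $c = \widehat{p}q^{-1}$. The left twice-punctured disc has group $\langle p,c \rangle$, and the right one has group $\langle \widehat{p},c \rangle = \langle \widehat{p},q \rangle$.

Let $T^*$ be the reflection of $T$ in the right-hand disc, and let $T + T^*$ be the union. By van Kampen's theorem its group is
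\begin{equation} \label{eq:double}
\langle p,p',q \mid (pq)p(pq)^{-1} = (p'q)p'(p'q)^{-1} \rangle.
\end{equation}
Here $p$ and $p'$ are loops in the boundary sphere around the two upper ends. These are joined by one strand, the \emph{$p$-strand}. The other strand, the \emph{$q$-strand}, joins the lower ends and has meridian $q$.
\end{notn}

\begin{lem} \label{lem:traces}
For $P,Q \in \SL$, put $x = \tr P$, $y = \tr Q$, $w = \tr PQ$, $\widehat{P} = (PQ)P(PQ)^{-1}$, and $C = \widehat{P}Q^{-1}$.
\begin{enumerate}
\item We have $\tr C = (xw-y)(yw-x) - w^3 + 3w$.
\item If $y = \sqrt{3}$ and $f = \tr PQ^2 = \sqrt{3}\,w - x$, then $3\sqrt{3}\, \tr C = 9x - x^3 - f^3$.
\item We have $(C - wI)P = \widehat{P}(C - wI)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $C = (PQP)(QPQ)^{-1}$, we have $\tr C = \tr(PQP)\tr(QPQ) - \tr\big((PQ)^3\big)$, which is (1). Substituting $y = \sqrt{3}$ and $w = (f+x)/\sqrt{3}$ gives
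\[
3\sqrt{3}\,\tr C = 3f(xf + x^2 - 3) - (f+x)^3 + 9(f+x) = 9x - x^3 - f^3.
\]
For (3), put $M = PQ$, so that $C = MPM^{-2}P$. Using $M^{-2} = wM^{-1} - I$ and $PM^{-1}P = PQ^{-1} = yP - M$, we find
\[
M^{-1}(C - wI) = wyP - wM - P^2 - wM^{-1} = wyP - P^2 - w^2I.
\]
This matrix commutes with $P$, and $\widehat{P} = MPM^{-1}$.
\end{proof}

For the rest of this section, $L = J \cup A$ is a hyperbolic link in $S^3$ with two components, $A$ is unknotted, and the linking number is $\pm 1$. The $6$-fold cyclic cover of $S^3$ branched over $A$ is $S^3$, and the preimage of $J$ is a knot $K$. We write $\mathcal{O}$ for the quotient orbifold of $S^3 \setminus K$ by the deck group. A \emph{Conway sphere} is a sphere meeting a link transversely in four points. It is \emph{incompressible} if it is so in the exterior of the link.

\begin{lem} \label{lem:cover}
The knot $K$ is hyperbolic. If $F$ is an incompressible Conway sphere for $L$, then the corresponding $2$-suborbifold of $\mathcal{O}$ is $\pi_1$-injective.
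\end{lem}
\begin{proof}
On a maximal cusp of an orientable hyperbolic $3$-manifold other than the figure-eight knot complement, every slope has length greater than $1$ \cite{Ada02}. Apply this to the meridian of $A$. It shows that $S^3 \setminus K$ is obtained from a $6$-fold cover of $S^3 \setminus L$ by filling a slope of length greater than $6$. Such a filling is hyperbolic, by the $6$-theorem \cite{Ago00, Lac00} and geometrization.

If $F$ is not $\pi_1$-injective in $\mathcal{O}$, then the orbifold loop theorem \cite[Chapter 3]{BMP03} gives a compressing disc that misses $J$ and meets $A$ at most once. Its boundary is not a meridian of $J$, since these have infinite order. So its boundary bounds a disc in $F$ that contains two points of $L$. The two discs form a sphere, which meets $L$ an even number of times. The compressing disc therefore misses $L$, a contradiction.
\end{proof}

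\begin{prop} \label{prop:four}
Suppose that an incompressible Conway sphere bounds a ball meeting $L$ in $T + T^*$, with the $p$-strand in $J$ and the $q$-strand in $A$. Then $X_+$ contains neither $\overline{\chi}_+$ nor $\overline{\chi}_-$. If in addition a free involution of $S^3$ preserves both $J$ and $A$, then the four discrete faithful characters of $K$ lie on four different components.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:extend} to $\Lambda = \pi_1(\mathcal{O})$. The element $h(p)$ is parabolic, and $h(q)$ is a rotation of order $6$, so $\tr^2 h(q) = 3$. By continuity $\tr^2\widehat{\rho}(q) = 3$ for all $\rho \in R$.

For $\rho \in R$, choose lifts $P,P',Q \in \SL$ of $\widehat{\rho}(p),\widehat{\rho}(p'),\widehat{\rho}(q)$ such that $\tr Q = \sqrt{3}$ and
\begin{equation} \label{eq:lifted}
(PQ)P(PQ)^{-1} = (P'Q)P'(P'Q)^{-1}.
\end{equation}
By \eqref{eq:double} this is possible, and the only freedom is to change the signs of $P$ and $P'$ together. The pairs $(P,Q)$ and $(P',Q)$ have the same $x$ and the same $C$. So by Lemma \ref{lem:traces}(2), the traces $f = \tr PQ^2$ and $f' = \tr P'Q^2$ satisfy
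\[
f^3 = (f')^3.
\]

We claim that $f \neq f'$ when $\rho = \rho_+$. Otherwise $\tr PQ = \tr P'Q$, so the pairs $(P,Q)$ and $(P',Q)$ have the same character. They are irreducible, since the cusp group of $\mathcal{O}$ is torsion-free and so $Q$ does not fix the parabolic fixed point of $P$. Hence some $U \in \SL$ commutes with $Q$ and conjugates $P$ to $P'$. By \eqref{eq:lifted}, $U$ also commutes with $\widehat{P}$. A matrix that commutes with both an elliptic and a parabolic element is central, so $P = P'$. Since $h$ is faithful, $p = p'$ in $\Lambda$. But $p$ and $p'$ are loops around different punctures of the Conway sphere, so this contradicts Lemma \ref{lem:cover}.

Thus at $\rho_+$ both $f$ and $f'$ are nonzero, and $\theta = f'/f$ is a primitive cube root of unity $\omega$. By Lemma \ref{lem:extend}(2), the function $f^2 = \tr^2\widehat{\rho}(pq^2)$ vanishes at only finitely many characters. The subset of $R$ where $f \neq 0$ is therefore connected. On this subset $\theta$ is well defined and continuous, and $\theta^3 = 1$, so $\theta = \omega$ throughout. If $\overline{\rho}_+$ or $\overline{\rho}_-$ were in $R$, its extension would be $\overline{h}$. It would then have $f \neq 0$ and $\theta = \overline{\omega} \neq \omega$. This proves the first assertion.

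Now let $\tau$ be a free involution preserving $J$ and $A$. It preserves the orientation of $S^3$. The lifts of the identity and of $\tau$ to the branched cover form a group $G$ of order $12$ that preserves $K$. Only deck transformations have fixed points. So $G$ acts freely on $K$, the subgroup $G_0$ has index $2$, and all point stabilizers have order $1$ or $6$. By Proposition \ref{prop:two}, $X_+$ does not contain $\chi_-$ either.
\end{proof}

\begin{exmp} \label{ex:pretzel}
For even $r \geq 2$, let $L_r$ be the pretzel link $P(3,-3,\dots,3,-3,1,1)$ with $r$ pairs $(3,-3)$. It is the closure in the standard solid torus of $r$ copies of $T + T^*$, followed by one full twist of the two strands. The $p$-strands form a component $J$ and the $q$-strands form a component $A$. Neither crosses itself, so both are unknotted. The crossings of $T$ and $T^*$ have opposite signs, so the linking number is $\pm 1$.

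The only non-hyperbolic Montesinos link with four or more non-integral tangles is the link $(\frac12,\frac12,-\frac12,-\frac12)$; see \cite[Corollary 5]{Oer84} and \cite[Theorem 1.5]{FG09}. Hence $L_r$ is hyperbolic. The Conway sphere around one copy of $T + T^*$ is incompressible. Indeed, the double branched cover of each side is Seifert fibered over a disc with at least two singular fibers, so it has incompressible boundary.

Before the full twist is added, the link can be made invariant under $(z,\phi) \mapsto (z,\phi + 2\pi/r)$ on $D^2 \times S^1$. Adding the twist conjugates this map to $(z,\phi) \mapsto (e^{\pm 2\pi i/r}z,\phi + 2\pi/r)$, which extends to a free action of $\Z/r\Z$ on $S^3$ preserving $J$ and $A$. Since $r$ is even, this group contains a free involution.

By Proposition \ref{prop:four}, the lift $K_r$ of $J$ to the $6$-fold cover branched over $A$ has its discrete faithful characters on four different components. The hyperbolic knot $K_r$ has at least $6r$ symmetries, so infinitely many of these knots are distinct.
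\end{exmp}

\section{Proof of Theorem \ref{thm:symmetry}} \label{sec:sharp}
Proposition \ref{prop:two} gives one direction of the theorem. For the other we construct symmetric knots whose canonical components can be computed.

\begin{prop} \label{prop:sharp}
Let $G \subseteq \mathrm{U}(1) \times \mathrm{U}(1)$ be finite and cyclic. There are infinitely many hyperbolic $G$-symmetric knots with $\overline{\chi}_+ \in X_+$. If $m$ is odd, or if $n_1$ or $n_2$ equals $2$, they can be chosen so that also $\chi_- \in X_+$.
\end{prop}
\begin{proof}
\emph{The knots.} After exchanging the coordinates we may assume $n_1 \neq 2$. Enlarge $G$ by a rotation about $A_1$ of large prime order $\ell$. The new group is still cyclic, $n_1$ is multiplied by $\ell$, and $n_2$ and $m$ are unchanged. We construct one knot for each large $\ell$. The orders of their symmetry groups are unbounded, so this gives infinitely many knots.

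Close up $T$, followed by one half twist, in the solid torus $V = D^2 \times S^1$. This gives a component $J$ with meridian $p$ and a component $A$ with meridian $q$, each isotopic to the core of $V$. For the appropriate sign of the half twist, adding the axis of $V$ gives the Montesinos link $(\frac12,-\frac12,\frac32)$ up to mirror image. This is the alternating $3$-chain link $P(2,2,2)$. So $N = V \setminus (J \cup A)$ is the magic manifold, which is hyperbolic \cite{MP06}. Gluing together the two discs of Notation \ref{notn:tangle} gives
\[
\pi_1(N) = \langle p,q,g \mid gpg^{-1} = \widehat{p},\ gcg^{-1} = c \rangle,
\]
where $c$ and $g$ are a meridian and a longitude of $V$.

The image of $A_2$ in $S^3/G$ has a solid torus exterior whose core is the image of $A_1$. Identify this exterior with $V$, sending the core to $A$. The meridian of the image of $A_2$ becomes a slope $g^mc^j$ with $j$ coprime to $m$. The loop $J$ determines an element of $G$, and this element generates $G/G_1$, where $G_1$ is the subgroup fixing $A_1$ pointwise. Changing the identification by a twist along a meridian disc of $V$ changes $j$ by $\pm m$ and multiplies this element by a generator of $G_1$. Every generator of a quotient of a finite cyclic group lifts to a generator. So we can arrange that $J$ determines a generator of $G$ and that $j$ is large and positive.

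The preimage $K \subseteq S^3$ of $J$ is then a $G$-symmetric knot, and
\[
\Lambda = \pi_1(N) / \langle\!\langle\, q^{n_1},\ (g^mc^j)^{n_2} \,\rangle\!\rangle.
\]
For large $n_1$ and $j$, Thurston's Dehn filling theorem \cite[Appendix B]{BP01} shows that $(S^3 \setminus K)/G$ is hyperbolic and that $h(c)$ is loxodromic. The element $p$ lies in $\Gamma$, and we take it as the meridian $\mu$.

\emph{The holonomy.} Lift $h(p)$ and $h(q)$ to $P$ and $Q$ with $\tr P = 2$, and use the notation of Lemma \ref{lem:traces}. As $n_1 \geq 3$, the trace $y$ is real and $0 < y^2 < 4$. We keep $y$ fixed from now on. A lift $U$ of $h(g)$ commutes with $C$ and conjugates $P$ to $\widehat{P}$; there are no signs here because $P$ and $C$ have nonzero trace. By Lemma \ref{lem:traces}(3), $U^{-1}(C - wI)$ commutes with the parabolic $P$ and the loxodromic $C$, so it is scalar. Thus $h(g)$ is represented by $C - wI$.

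Let $u$ be an eigenvalue of $C$, and let $v = (u-w)/(u^{-1}-w)$ be the corresponding ratio of the eigenvalues of $C - wI$. Then $\zeta = v^mu^{2j}$ is a root of unity of order $n_2$. We also keep $\zeta$ fixed.

\emph{A curve of characters.} Now let $x$, $u$, and $v$ vary. Put
\[
Y = \{(u,v) \in (\C^*)^2 : v^mu^{2j} = \zeta,\ u^2 \neq 1,\ v \neq 1\}, \qquad t = u + u^{-1}, \qquad w = \frac{u - v/u}{1-v}.
\]
On $Y$ the numbers $u - w$ and $u^{-1} - w$ are nonzero, and their ratio is $v$. Let $Z \subseteq \C \times Y$ be the curve defined by
\begin{equation} \label{eq:quadratic}
wx^2 - y(w^2+1)x + w^3 + (y^2-3)w + t = 0.
\end{equation}
By Lemma \ref{lem:traces}(1), this equation says that $\tr C = t$ whenever $P$, $Q$, and $PQ$ have traces $x$, $y$, and $w$.

At a point of $Z$, choose such $P$ and $Q$. By Lemma \ref{lem:traces}(3) and the equation of $Y$, the assignment $p \mapsto P$, $q \mapsto Q$, $g \mapsto C - wI$ defines a representation $\Lambda \to \PSL$. Since $\mathrm{H}^2(\Gamma;\Z/2\Z) = 0$, its restriction to $\Gamma$ lifts to $\SL$, and there is a unique lift with $\mu \mapsto P$. Every element of $\Gamma$ is a product of conjugates of $\mu^{\pm 1}$. So the traces of this lift are real polynomials in $x$, $w$, and $1/\det(C - wI)$. We obtain a regular map $\Psi \colon Z \to X(K)$ whose image contains $\chi_+$. Conjugating $x$ and $w$ conjugates the character, and negating both multiplies it by $\epsilon$.

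\emph{Irreducibility.} If $m$ is odd, then $Y$ is irreducible. If $m$ is even, then $j$ is odd and $Y$ has two components $v^{m/2}u^j = \xi$, where $\xi^2 = \zeta$. In either case a component $Y_0$ is birationally parametrized by $u = s^a$, $v = \alpha s^{-b}$, with $a$ and $b$ positive integers and $\alpha \neq 0$. We claim that the part $Z_0$ of $Z$ lying over $Y_0$ is irreducible.

The coefficients of \eqref{eq:quadratic} have no common zero because $y \neq 0$. So it suffices to show that its discriminant is not a square in $\C(s)$. The discriminant is $(y^2-4)(w^2-1)^2 + 4(w^2 - tw + 1)$, and
\[
w^2 - 1 = \frac{v(u - u^{-1})(u/v - v/u)}{(1-v)^2}, \qquad w^2 - tw + 1 = \frac{v(u-u^{-1})^2}{(1-v)^2}.
\]
Up to a square factor it therefore equals
\[
E = (y^2-4)(u/v - v/u)^2 + 4(v - 2 + v^{-1}).
\]
This is a Laurent polynomial in $s$ whose nonconstant terms have exponents exactly $\pm 2(a+b)$ and $\pm b$. A square root of $E$ would be a Laurent polynomial with extreme exponents $\pm(a+b)$. Comparing the two highest terms shows that its second highest exponent is $b - (a+b) = -a$. In the same way its second lowest exponent is $a$. This is impossible, since $-a < a < a+b$, and the claim follows.

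\emph{Conclusion.} Choose $Y_0$ so that $Z_0$ contains the point given by the holonomy. Then $\Psi(Z_0)$ is irreducible and contains $\chi_+$, so it lies in $X_+$. The map $(x,u,v) \mapsto (\overline{x},1/\overline{u},1/\overline{v})$ conjugates $x$ and $w$, and it preserves $Z_0$ because $|\zeta| = 1$. Hence $\overline{\chi}_+ \in X_+$.

The maps $(x,u,v) \mapsto (-x,-u,v)$ and $(x,u,v) \mapsto (-x,-1/u,1/v)$ both negate $x$ and $w$. If $m$ is odd, the first preserves $Z_0 = Z$. If $m$ is even and $n_2 = 2$, then $\xi = \pm i$, so $-\xi^{-1} = \xi$ and the second preserves $Z_0$. In both cases $\chi_- \in X_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
The nontrivial point stabilizers of $G$ have order $n_1$ or $n_2$, and together they generate a subgroup of index $m$. So if $m$ is even and $n_1,n_2 \neq 2$, Proposition \ref{prop:two} applies to every hyperbolic $G$-symmetric knot. In all other cases Proposition \ref{prop:sharp} gives hyperbolic $G$-symmetric knots with $X_+ = X_-$.
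\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}
It remains to find knots with four components and no symmetries. We will insert an asymmetric tangle into the construction of Example \ref{ex:pretzel}, and then mutate one of its copies.

\begin{lem} \label{lem:mutation}
Let $K'$ be obtained from a hyperbolic knot $K$ by mutation along an incompressible Conway sphere. Then $K'$ is hyperbolic, and the discrete faithful characters of $K$ and of $K'$ lie on the same number of components.
\end{lem}
\begin{proof}
We recall the construction of Cooper and Long \cite{CL96}. Let $\rho$ be a representation of $\Gamma$ that is irreducible on the four-punctured sphere. The four punctures have equal traces, so the mutating involution is realized on this subgroup by conjugation by a unique element of $\PSL$. Conjugating $\rho$ by this element on one side of the sphere gives a representation of the group of $K'$. The induced map on characters is a birational equivalence on every component where it is defined \cite[Proposition 2]{Til04}. By Ruberman's theorem \cite{Rub87}, $K'$ is hyperbolic and this map takes holonomy to holonomy; see the proof of \cite[Corollary 4]{Til04}. By construction the map commutes with multiplication by $\epsilon$ and with complex conjugation. So the canonical components of $K$ and $K'$ have the same stabilizer in the group of order $4$ that these generate.
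\end{proof}

For odd $n \geq 7$, the pretzel knot $P(-2,3,n)$ is hyperbolic, and its only nontrivial symmetry is a strong inversion \cite{BZ87, MM08}. The quotient of its exterior by this inversion is a ball containing a tangle $S_n$ with two strands. Regarded as an orbifold with strands of order $2$, this tangle is hyperbolic and has trivial isometry group. By Mostow rigidity, every self-homeomorphism of $S_n$ induces an inner automorphism of the orbifold group. It therefore fixes each of the four endpoints, which correspond to the conjugacy classes of involutions in the cusp group.

\begin{lem} \label{lem:insert}
For odd $n \geq 7$ there is a link $L = J \cup A$ that satisfies all the hypotheses of Proposition \ref{prop:four} and has the following property. There are two disjoint balls, exchanged by the free involution and disjoint from $A$, each of which meets $J$ in $S_n$ and has incompressible boundary. Outside these balls $L$ does not depend on $n$.
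\end{lem}
\begin{proof}
Let $J_0 \cup A_0 \subseteq \RP^3$ be the quotient of $L_2$ by its free involution, and let $B_1$ be a ball meeting it in $T + T^*$. Choose a ball $B_2$ that is disjoint from $B_1 \cup A_0$ and meets $J_0$ in two arcs. Remove from $\RP^3$ the interiors of $B_1$, $B_2$, and a neighborhood of $A_0$. What is left of $J_0$ is three arcs.

We use a theorem of Myers \cite[Theorem 1.1]{Mye93}. In a compact connected orientable $3$-manifold, take a nonempty proper $1$-manifold that meets each boundary sphere in at least two points. Then it is homotopic rel boundary to one whose exterior is irreducible and boundary-irreducible, and in which every incompressible annulus or torus is boundary parallel. Homotope the three arcs in this way, and call their exterior $E_0$. Then replace the tangle in $B_2$ by $S_n$, joining the same pairs of endpoints. This changes $J_0$ to a knot $J_1$ that is homotopic to it in $\RP^3 \setminus A_0$. So the preimage $L = J \cup A$ of $J_1 \cup A_0$ in $S^3$ has two components, $A$ is unknotted, and the linking number is $\pm 1$.

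The exterior of $J_1 \cup A_0$ is $E = E_0 \cup E_1 \cup E_2$, where $E_i$ is the exterior of the tangle in $B_i$. Each $F_i = E_0 \cap E_i$ is a four-holed sphere. The double branched covers of both tangles are irreducible and boundary-irreducible, and all their incompressible tori are boundary parallel. It follows that $E_1$ and $E_2$ are irreducible and contain no incompressible torus, that $F_i$ is incompressible in $E_i$, and that the strands have no local knots. The $F_i$ are also incompressible in $E_0$. Hence they are incompressible in $E$, and $E$ is irreducible.

Take an incompressible torus in $E$ that meets $F_1 \cup F_2$ minimally. It does not lie in a single piece, so it is cut into incompressible annuli. Those in $E_0$ are boundary parallel, so by minimality each is a tube along an arc of the link. All the curves of intersection are therefore meridians. Since there are no local knots, the annuli in $E_1$ and $E_2$ are also tubes along strands. Hence the torus is boundary parallel.

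Finally, $E$ is not Seifert fibered. Otherwise the essential surface $F_2$ would be horizontal, whereas it misses the boundary torus around $A_0$. By Thurston's hyperbolization theorem $E$ is hyperbolic, and so is its double cover, the exterior of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Section \ref{sec:symmetry} that the number of components is $1$, $2$, or $4$. Proposition \ref{prop:sharp} with $G$ trivial gives infinitely many knots for which it is $1$. Propositions \ref{prop:two} and \ref{prop:sharp} with $G = \{\pm I\}$ give infinitely many for which it is $2$.

Let $L$ be as in Lemma \ref{lem:insert}, and let $K$ be the lift of $J$ to the $6$-fold cover branched over $A$. The number of components for $K$ is $4$ by Proposition \ref{prop:four}. There are twelve disjoint balls that meet $K$ in copies of $S_n$, and their boundaries are incompressible by Lemma \ref{lem:cover}. They are permuted transitively by a group that preserves the orientation of $K$. So there is an endpoint $e$ of $S_n$ such that $K$ enters each of the twelve balls at $e$.

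The three mutations of a Conway sphere move $e$ to each of the other three endpoints. In one ball, perform a mutation that moves $e$ to a point where $K$ leaves the ball. Orient the resulting knot $K'$ so that it agrees with $K$ outside that ball. Then $K'$ enters eleven of the balls at $e$ and leaves the twelfth at $e$. By Lemma \ref{lem:mutation}, $K'$ is hyperbolic and its number of components is $4$.

In the double branched cover of $K'$, the twelve balls lift to copies of the exterior of $P(-2,3,n)$, bounded by incompressible tori. Being hyperbolic, these copies are pieces of the JSJ decomposition. The remaining pieces do not depend on $n$. So for large $n$ none of the remaining pieces is homeomorphic to the exterior of $P(-2,3,n)$, and different large values of $n$ give different knots $K'$.

Take $n$ large. The symmetry group of $K'$ is realized by a finite group of diffeomorphisms of $(S^3,K')$. By the uniqueness of the characteristic splitting and its equivariant form \cite{BS87, MS86}, we may assume that this group permutes the twelve balls. Let $\sigma$ be one of its elements. Since homeomorphisms of $S_n$ fix the endpoints, $\sigma$ permutes the twelve copies of $e$. If $\sigma$ reversed the orientation of $K'$, it would send the eleven entry points to the single exit point, which is impossible. So $\sigma$ preserves the orientation of $K'$ and fixes the exit point. As $\sigma$ has finite order, it fixes $K'$ pointwise. Since $K'$ is knotted, the Smith conjecture implies that $\sigma$ is the identity.
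\end{proof}

\end{document}
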